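# Voisin's Hodge–Bloch theorem for arbitrary ambient varieties and singular sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin proved that if X has trivial Chow groups and the vanishing cohomology of a general hyperplane section is nonzero and parameterized by c-cycles, then smooth hyperplane sections have trivial Chow groups in dimension less than c. We remove the assumption on X and replace the parameterization by a weaker condition, which is also necessary. We extend the conclusion to all linear sections, however singular, with a uniform bound on torsion. As unconditional applications, we improve the Esnault–Levine–Viehweg and Hirschowitz–Iyer bounds for complete intersections, and we prove Laterveer's conjecture for hyperplane sections of G(3,n).

## 1. Introduction

We work over ℂ. We write $CH_i$ for integral Chow groups and $A_i=CH_i\otimes\mathbb Q$.

Let X be a smooth connected projective variety of dimension $m+1\ge2$, with a very ample line bundle L. For a smooth member $\iota:Y\hookrightarrow X$ of $|L|$, put
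$$H_{\rm van}=\ker\big(\iota_*:H^m(Y,\mathbb Q)\to H^{m+2}(X,\mathbb Q)\big).$$
This is the orthogonal complement of $\iota^*H^m(X,\mathbb Q)$, called primitive cohomology in [V2]. Let π be the orthogonal projection onto it.

### Known results

Voisin considers the following condition.

> **(V)** There are a smooth projective T of dimension $m-2c$, a cycle $P\in A^{m-c}(T\times Y)$ and $\mu\ne0$ such that $\langle P^*u,P^*v\rangle=\mu\langle u,v\rangle$ on $H_{\rm van}$.

The main theorem of [V2] assumes that X has trivial Chow groups, that $H_{\rm van}\neq0$, and that the general Y satisfies (V). It concludes that the cycle class map is injective on $A_i(Y)$ for $i<c$ and all smooth Y.

The earlier paper [V1] assumes geometric coniveau $\ge c$ instead of (V), but needs the Lefschetz standard conjecture. Laterveer, Nagel and Peters [LNP] extended the method to ambient varieties that have finite-dimensional motive and satisfy that conjecture. All these results concern smooth Y.

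Now let $Z\subset\mathbb P^n$ be the zero scheme of forms of degrees $2\le d_1\le\dots\le d_r=d$, with $d\ge3$. We make no assumption on its singularities or dimension. The expected statement, formulated by Paranjape [P] for smooth complete intersections, is
$$n\ge\sum_j d_j+(c-1)d\quad\Longrightarrow\quad A_i(Z)=\mathbb Q\ \text{ for }0\le i<c.\tag{P}$$

Esnault, Levine and Viehweg [ELV] proved the conclusion for $n\ge\sum_j\binom{d_j+c-1}{c}$. For hypersurfaces, the best bound is inequality (B1) below. It is due to Lewis [Le] for general hypersurfaces, Otwinowska [O] for smooth ones, and Hirschowitz–Iyer [HI] for all. For $r\ge2$, [HI] obtains (B1) under two further assumptions: $d_{r-1}<d_r$, and $A_c=\mathbb Q$ for the intersection of the first $r-1$ hypersurfaces. These are the best general bounds I know.

### New results

For a smooth projective variety B, call $\Gamma\in A_{\dim B}(B\times B)$ **c-supported** if it is supported on $W\times B$ for some closed W of codimension $\ge c$. For $\Gamma\in A_m(Y\times Y)$, let $\operatorname{tr}^{p,q}\Gamma$ be the trace of $\pi\circ\Gamma_*$ on $H^{p,q}_{\rm van}$.

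**Theorem A.** *Let X be any smooth connected projective variety of dimension $\ge2$, and let L be very ample with $H_{\rm van}\ne0$. For $c\geq1$, the following are equivalent.*

*(i) For very general $Y\in|L|$, some c-supported Γ has $\operatorname{tr}^{p,q}\Gamma\ne0$ for some $(p,q)$.*

*(ii) For very general Y, the map $A_i(Y)\to A_i(X)$ is bijective for $i<c$.*

*(iii) There is an integer $\lambda\ge1$ with the following property. Let $K\supset\mathbb C$ be any field and $Z\subset X_K$ the zero scheme of any $r\geq 1$ sections of $L_K$. For $i\le c-r$, the kernel of $CH_i(Z)\to CH_i(X_K)$ is killed by λ, and the cokernel is killed by $\lambda^r$.*

Condition (V) implies (i), by Proposition 3.2. So Voisin's theorem follows from the special case where X has trivial Chow groups, $r=1$ and Z is smooth.

The weaker hypothesis and the extension to singular members lead to the following results. Put
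$$\nu_d(a)=a-1+\frac1a\left(\binom{d+a}{a}-1\right).$$

**Theorem B.** *Let $Z\subset\mathbb P^n$ be as above. Then $A_i(Z)=\mathbb Q$ for $0\le i<c$ if either*
$$n\ \ge\ c-1+\frac1c\sum_j\left(\binom{d_j+c}{c}-1\right)\tag{B1}$$
*or*
$$n+\sum_j(d-d_j)\ \ge\ \nu_d(c+r-1).\tag{B2}$$
*In this range, the torsion of $CH_i(Z)$ is killed by an integer depending only on $n,c,d_1,\dots,d_r$.*

Bound (B1) removes both extra assumptions of [HI]. Up to the term $c-1$, it multiplies the j-th term of the bound of [ELV] by less than $1/c+1/d_j$. For fixed degrees and $c\to\infty$, the leading term of (B2) does not depend on r.

Since $\lceil\nu_3(a)\rceil=3a$ for $a\le5$, statement (P) holds when $d=3$ and $c+r\le6$. In particular, **(P) holds for every intersection of cubics in $\mathbb P^n$ with $n\le17$.** The table gives the least n required in some examples.

| Degrees | c | [ELV] | Theorem B | Conjectured |
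|---|---|---|---|---|
| (3,3) | 2 | 12 | 9 | 9 |
| (3,3) | 4 | 30 | 15 | 15 |
| (3,3,3) | 3 | 30 | 15 | 15 |
| (10,10) | 4 | 1430 | 503 | 50 |

The whole of (P) reduces to a nonvanishing statement for very general hypersurfaces.

**Theorem C.** *Fix $d\ge3$. Statement (P) holds for all n, c and Z with largest degree d if and only if the following holds. For every $c\geq1$, the very general hypersurface $Y\subset\mathbb P^{cd}$ of degree d admits a smooth projective T and a cycle $P\in A^{\dim Y-c}(T\times Y)$ with $P^*\ne0$ on $H_{\rm van}$.*

Finally, Laterveer [La] conjectured that smooth Plücker hyperplane sections of $G(k,n)$ have $A_i(Y)_{\rm hom}=0$ for $i\le n-2$. He proved the vanishing for $i\le n-k$. He proved the full conjecture for $k=3$, $n\le13$, $n\ne12$. The case $G(3,10)$ is the application given in [V2].

**Theorem D.** *Let $k\ge3$ and $n>3k$. For every hyperplane section Y of $G(k,n)$, smooth or not, $A_i(Y)\to A_i(G(k,n))$ is bijective for $i\le n-k+1$. Together with [La], this proves Laterveer's conjecture for $k=3$ and all n.*

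**What is not proved.** Geometric coniveau $\ge c$ of $H_{\rm van}$ implies (i) under the Lefschetz standard conjecture, by [V1, §1]. We do not remove that conjecture from this implication. We also keep Voisin's assumption $H_{\rm van}\neq0$. None of the theorems above depends on a conjecture.

## 2. Proof of (i) ⇒ (iii)

The spreading and projective bundle arguments are Voisin's. The new step is to keep the resulting identity over the *whole* linear system. The total space there is smooth, so the identity acts on singular fibres through refined intersection products [F, Ch. 8], as in Corti–Hanamura [CH].

We first record the Cayley trick in a form that allows singularities.

**Lemma 2.1.** *Let E be a vector bundle of rank r on a smooth variety B over a field. Let $s\neq0$ be a section with zero scheme Z. Let $p:\mathbb P(E)\to B$ be the bundle of rank one quotients, $Y_s$ the corresponding divisor in $|\mathcal O(1)|$, and $j:p^{-1}Z\hookrightarrow Y_s$ the inclusion.*

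1. *The map $j_*p^*:CH_i(Z)\to CH_{i+r-1}(Y_s)$ is injective.*
2. *Its image and the restrictions of classes on $\mathbb P(E)$ generate $CH_{i+r-1}(Y_s)$.*

*Proof.* On $Y_s$, the section $p^*s$ lies in $R=\ker(p^*E\to\mathcal O(1))$, and its zero scheme is $p^{-1}Z$. Let $e:CH_{i+r-1}(Y_s)\to CH_i(p^{-1}Z)$ be its localized top Chern class. Then
$$p_*\,e\,j_*p^*z=p_*\big(c_{r-1}(R)\cap p^*z\big)=(-1)^{r-1}z.$$
This proves (1).

Over $B\setminus Z$, the scheme $Y_s$ is a projective subbundle, so its Chow groups are generated by restricted classes. By localization, it remains to consider the classes $j_*(h^ap^*z)$, where $h=c_1(\mathcal O(1))$. For $a\ge1$, such a class is the restriction to $Y_s$ of the push-forward of $h^{a-1}p^*z$ to $\mathbb P(E)$. ∎

Put $\mathbf P=|L|$ and $N=\dim\mathbf P\geq m+1$. The universal divisor $\mathcal Y\subset X\times\mathbf P$ is flat over $\mathbf P$. It is a projective bundle over X, hence smooth of dimension $N+m$. Let
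$$F=\mathcal Y\times_{\mathbf P}\mathcal Y\subset X\times X\times\mathbf P,$$
with projections $p_1,p_2$ and relative diagonal $\Delta\cong\mathcal Y$.

Assume (i) for the rest of this section. This forces $c\le m<N$.

**Proposition 2.2.** *There are an integer $\lambda\ge1$, a class $\alpha\in CH^m(X\times X\times\mathbf P)$ and a cycle $\mathcal Z$ such that*
$$\lambda[\Delta]=\mathcal Z+\alpha\cap[F]\quad\text{in }CH_{N+m}(F),\tag{1}$$
*and every component G of $\mathcal Z$ satisfies $\dim p_1(G)\le N+m-c$.*

*Proof.* By linearity, we may take the cycle Γ in (i) to be an irreducible subvariety with $\dim \operatorname{pr}_1(\Gamma)\le m-c$. By the theory of Hilbert schemes, such pairs $(Y,\Gamma)$ form countably many flat families over smooth connected bases.

In each family, $\operatorname{tr}^{p,q}\Gamma$ is constant. Indeed, $\pi\Gamma_*$ is an endomorphism of a local system, so its eigenvalues are constant. Its trace on the invariant subbundle $H^{p,q}_{\rm van}$ is therefore continuous and takes finitely many values.

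Some family with a nonzero trace dominates $\mathbf P$. After cutting and shrinking its base, we may assume that the base is finite étale over an open set $U\subset\mathbf P$. Push the family forward to $F|_U$ and take its closure $\mathcal Z$. This cycle has the required support. For $b\in U$, the trace $\operatorname{tr}^{p,q}\mathcal Z_b$ is the original trace multiplied by the degree of the cover, so it is nonzero.

Since L separates points, $F\setminus\Delta$ is a projective bundle over $(X\times X)\setminus\Delta_X$, with $\mathcal O(1)$ pulled back from $\mathbf P$. Every class on it is therefore restricted from $X\times X\times\mathbf P$. Also $CH_{N+m}(\Delta)=\mathbb Z[\Delta]$. Localization now gives (1) for some $\lambda\in\mathbb Z$.

Restrict (1) to $b\in U$. The last term acts on cohomology as $\iota^*\circ(\alpha_b)_*\circ\iota_*$, so it kills $H_{\rm van}$. Hence
$$\lambda\dim H^{p,q}_{\rm van}=\operatorname{tr}^{p,q}\mathcal Z_b\ne0.$$
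Change all signs if necessary. ∎

Extend scalars to a field $K\supset\mathbb C$. For a linear subspace $S\subset\mathbf P_K$, let $\iota:\mathcal Y_S\hookrightarrow X\times S$ be the restricted family. Define
$$\alpha_S:CH_i(X\times S)\to CH_{i+1}(X\times S),\qquad \alpha_S(w)=\operatorname{pr}_{23*}(\alpha\cdot\operatorname{pr}_{13}^*w).$$

**Proposition 2.3.** *For $i<c$ and $z\in CH_i(\mathcal Y_S)$,*
$$\lambda z=\iota^!\,\alpha_S(\iota_*z).\tag{2}$$
*Moreover, there are homomorphisms $\gamma:CH_i(X_K)\to CH_{i+1}(X_K)$ such that*
$$\lambda a=c_1(L)\cap\gamma(a)\qquad(a\in CH_i(X_K),\ i<c).\tag{3}$$

*Proof.* Let $g:V\to\mathcal Y$ be a morphism and $\xi\in CH_k(V)$. Since $\mathcal Y$ is smooth, there is a refined product
$$z\cdot_g\xi\in CH_{i+k-N-m}(g^{-1}\mathcal Y_S).$$
It commutes with proper push-forward and flat pull-back in V. Apply the homomorphism $\xi\mapsto p_{2*}(z\cdot_{p_1}\xi)$ to the three terms of (1).

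*The diagonal.* The term $\lambda[\Delta]$ gives $\lambda z$.

*The cycle $\mathcal Z$.* Let G be a component and $W=p_1(G)$. By flattening, there is a projective birational map $W'\to W$ such that the strict transform $G'\to W'$ is flat. The class $z\cdot[W']$ has dimension at most $i-c<0$, so it vanishes. Its flat pull-back $z\cdot[G']$ vanishes too, and so does the push-forward $z\cdot[G]$.

*The ambient term.* Since $p_1$ is flat, $\alpha\cap[F]$ gives $p_{2*}(\alpha\cap p_1^*z)$. The scheme $F_S\subset\mathcal Y_S\times X$ is the preimage of the divisor $\mathcal Y_S$ under the proper map $((x,s),x')\mapsto(x',s)$. Hence $p_1^*z=\iota^!(z\times[X])$. The operation $\iota^!$ commutes with α and with proper push-forward, so this term is $\iota^!\alpha_S(\iota_*z)$. This proves (2).

For (3), take $S=\mathbf P_K$. The complement of $\mathcal Y$ in $X\times\mathbf P$ is an affine bundle of rank N over X. So $\iota_*$ is onto on $CH_i$ for $i<N$. Pushing (2) forward gives
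$$\lambda w=[\mathcal Y]\cdot\alpha_S(w)\qquad\text{for all }w\in CH_i(X\times S),\ i<c.$$
Take $w=a\times[b]$ for a point $b\in\mathbf P(\mathbb C)$, and project to $X_K$. This gives (3) with $\gamma=(\alpha_b)_*$. ∎

**Proof of (iii).** We may assume that the r sections are linearly independent. They span a subspace $S\cong\mathbb P^{r-1}$. In Lemma 2.1, with $E=L^{\oplus r}$, we have $Y_s=\mathcal Y_S$. Let $i\le c-r$.

If $z\in CH_i(Z)$ vanishes in $X_K$, then $\iota_*j_*p^*z=0$. Formula (2) gives $\lambda j_*p^*z=0$, and Lemma 2.1(1) gives $\lambda z=0$.

If $a\in CH_i(X_K)$, then iterating (3) gives $\lambda^ra=c_1(L)^r\cap\gamma^r(a)$. This class is supported on Z. ∎

**Corollary 2.4.** *Assume (i). For any section s of $L_K$, even $s=0$, the Gysin map $s^!:A_{i+1}(X_K)\to A_i(\{s=0\})$ is onto for $i<c$.*

*Proof.* Use (2) if $s\ne0$, and (3) if $s=0$. ∎

## 3. The converse, and criteria for (i)

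The implication (iii) ⇒ (ii) is clear. For (ii) ⇒ (i) we use the Bloch–Srinivas method [BS].

Suppose a correspondence between smooth projective complex varieties is injective or surjective on a rational Chow group. It remains so over every finitely generated field $K/\mathbb C$. Indeed, $\overline K\cong\mathbb C$ over a countable field of definition, and one descends from $\overline K$ to K by norms.

**Lemma 3.1.** *Let B and T be smooth projective, with T possibly disconnected. Let Φ be a correspondence from T to B, homogeneous on each component of T. If the image of $\Phi_*$ contains $A_i(B)$ for all $i<c$, then*
$$\Delta_B=\Phi\circ g+\Gamma$$
*for some correspondence g from B to T and some c-supported Γ.*

*Proof.* Start with $g=0$ and $\Gamma=\Delta_B$. Suppose Γ is supported on $W\times B$, with W of pure codimension $i<c$. Over each generic point η of W, it is an i-cycle on $B_\eta$, hence of the form $\Phi_*u_\eta$.

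Extend the $u_\eta$ to a cycle u on $W\times T$. By localization, $\Gamma-\Phi\circ u$ is $(i+1)$-supported. Continue by induction. ∎

**Proof of (ii) ⇒ (i).** The lemma gives $\Delta_X=\iota_*\circ g+\Gamma_X$ with $\Gamma_X$ c-supported. Put $e=\Delta_Y-g\circ\iota_*$. Let $K/\mathbb C$ be finitely generated, $i<c$ and $z\in A_i(Y_K)$. Then
$$\iota_*e_*z=\Gamma_{X*}\iota_*z=0$$
for dimension reasons. Since $\iota_*$ is injective, $e_*z=0$.

Restricting to generic points as in the lemma, we see that if Γ is i-supported with $i<c$, then $e\circ\Gamma$ is $(i+1)$-supported. So the c-th power of e is c-supported. It acts as the identity on $H_{\rm van}=\ker\iota_*$, which is nonzero. This proves (i) and completes the proof of Theorem A. ∎

**Proposition 3.2.** *Assume $H_{\rm van}\ne0$. Each of the following conditions, imposed on the very general Y, implies (i).*

1. *Condition (V).*
2. *$H^{m-c,c}_{\rm van}\ne0$, and there are a smooth projective T and $P\in A^{m-c}(T\times Y)$ with $P^*\neq0$ on $H_{\rm van}$.*
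3. *There is a correspondence Φ from T to Y as in Lemma 3.1, whose image contains $A_i(Y)$ for $i<c$, and such that $H^m(Y)\cap\Phi_*H^*(T)\subset\iota^*H^m(X)$.*

*Condition (3) holds if $A_i(Y)$ is finite-dimensional for $i<c$ and $2(c-1)<m$.*

*Proof.* (1) The cycle P has dimension $m-c$, so $\Gamma=P\circ{}^tP$ is c-supported. On $H_{\rm van}$ we have $\pi\Gamma_*=\pm\mu\cdot\mathrm{id}$.

(2) Spread $(T,P)$ over a finite étale cover of an open set $U\subset\mathbf P$, and take the disjoint union over the fibres of the cover. Then $P^*$ is a nonzero morphism of local systems on U. Monodromy acts irreducibly on $H_{\rm van}$ by Lefschetz theory, so $P^*$ is injective on $H_{\rm van}$.

Thus $P^*H^{m-c,c}_{\rm van}$ contains a nonzero holomorphic $(m-2c)$-form on some component of T. By the Lefschetz hyperplane theorem, we may replace T by a smooth complete intersection of dimension $m-2c$ in that component. Then $\Gamma=P\circ{}^tP$ is c-supported.

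Choose a basis $(\omega_j)$ of $H^{m-c,c}_{\rm van}$ that is orthonormal for the Hodge metric. Up to a nonzero constant,
$$\operatorname{tr}^{m-c,c}\Gamma=\sum_j\int_TP^*\omega_j\wedge\overline{P^*\omega_j}.$$
The terms lie on a single ray in ℂ and are not all zero, so the trace is nonzero. (A similar positivity remark appears in the introduction of [V2].)

(3) Write $\Delta_Y=\Phi\circ g+\Gamma$ by Lemma 3.1. Since $\pi\Phi_*g_*=0$, the map $\pi\Gamma_*$ is the identity on $H_{\rm van}$.

For the last assertion, let T be a finite set, and let Φ consist of generators of the groups $A_i(Y)$, $i<c$. Their classes do not lie in the middle degree. ∎

## 4. Proof of Theorem B under (B1)

The idea of passing to a variety of one dimension more is taken from Otwinowska [O].

**Lemma 4.1.** *Fix degrees as in Theorem B, with $n\ge r+c$. Let $Z^+\subset\mathbb P^{n+1}$ be a general complete intersection of these degrees, and let $Z=Z^+\cap\mathbb P^n$. Suppose $A_{i+1}(Z^+)\to A_i(Z)$ is onto for $i<c$. Then the conclusions of Theorem B hold for every zero scheme of these degrees in $\mathbb P^n$.*

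*Proof.* Put $E=\bigoplus\mathcal O_{\mathbb P^n}(d_j)$, $X=\mathbb P(E)$ and $L=\mathcal O(1)$, which is very ample. Let $Y\subset X$ be the divisor associated with Z. Define $Y^+\subset X^+$ similarly over $\mathbb P^{n+1}$. Both divisors are smooth.

By the cohomological Cayley trick, $H_{\rm van}(Y)\cong H^{n-r}_{\rm prim}(Z)$. This is nonzero because $d\ge3$: among smooth complete intersections, only linear spaces and odd-dimensional quadrics have no primitive middle cohomology.

Let $k<c+r-1$. By Lemma 2.1(2), $A_k(Y)$ is generated by classes from X and by classes $j_*p^*z$ with $z\in A_{k-r+1}(Z)$. The former extend to $X^+$. For the latter, write $z=z^+|_Z$, so that $j_*p^*z=(j_*p^*z^+)|_Y$. Hence $A_{k+1}(Y^+)\to A_k(Y)$ is onto.

By the Lefschetz hyperplane theorem, $H^{\dim Y}(Y^+)$ comes from $X^+$. Its restriction to Y therefore comes from X. Proposition 3.2(3), with $T=Y^+$, gives (i) for $(X,L)$ with $c+r-1$ in place of c.

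Now let $Z_s$ be the zero scheme of any section $s\ne0$ of E; the case $s=0$ is trivial. If $z\in CH_i(Z_s)$ has degree zero and $i<c$, then $j_*p^*z$ vanishes in X. Theorem A(iii) and Lemma 2.1(1) give $\lambda z=0$. The degree map is nonzero because $\dim Z_s\ge n-r\ge c$. ∎

We use two published results.

* **[DM, Théorème 2.1].** A subscheme of $\mathbb P^n$ defined by equations of degrees $e_j$, at least one of them $\ge3$, contains a k-plane whenever $(k+1)(n-k)\ge\sum_j\binom{e_j+k}{k}$.
* **[HI, Theorem 1.3].** Let $D\in|\mathcal O_{D^+}(t)|$ be a Cartier divisor on a projective variety $D^+$. Suppose that through every point of D there is an $(i+1)$-plane of $D^+$ which either lies in D or meets D set-theoretically in an i-plane. Then $A_{i+1}(D^+)\to A_i(D)$ is onto.

Assume (B1), which implies $n\ge r+c$. Let $x\in Z^+$. The lines of $Z^+$ through x form a subscheme of $\mathbb P^n$ defined by equations of degrees $1,\dots,d_j$ for each j. By [DM], this subscheme contains a $(c-1)$-plane provided that
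$$c(n+1-c)\ \ge\ \sum_j\sum_{e=1}^{d_j}\binom{e+c-1}{c-1}=\sum_j\left(\binom{d_j+c}{c}-1\right).$$
This is exactly (B1). So $Z^+$ is covered by c-planes. Applying [HI] with $t=1$ verifies the hypothesis of Lemma 4.1. ∎

## 5. Reduction to hypersurfaces

We prove Theorem B under (B2), and Theorem C.

Let $DM(S)$ be the category of constructible motives with rational coefficients, with its six operations [CD]. For $f:V\to S$, put $h(V/S)=f_!\mathbf 1$. Write $h(V)$ when $S=\operatorname{Spec}\mathbb C$, and put $\mathbb L=h(\mathbb A^1)$. We use the following results.

* **Jin [J].** For S quasi-projective, $V\mapsto h(V/S)$ embeds the Corti–Hanamura category of Chow motives over S fully faithfully in $DM(S)$. In particular, relative correspondences between smooth varieties projective over S induce morphisms, compatibly with composition.
* **Bondarko [B].** There is an exact functor $t:DM(\mathbb C)\to K^b(\mathrm{Chow}_{\mathbb Q})$ that is the identity on Chow motives.

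Let $\mathcal N_c\subset DM(\mathbb C)$ be the thick subcategory generated by all $h(V)\otimes\mathbb L^c$. By resolution and localization, smooth projective V suffice. Call V **c-effective** if $h(V)\in\mathcal N_c$. This notion has three elementary properties.

* **(E1)** If two of V, a closed subscheme of V, and its complement are c-effective, then so is the third.
* **(E2)** An affine bundle of rank a over V is $(c+a)$-effective if and only if V is c-effective.
* **(E3)** If a projective bundle or a $\mathbb G_m$-torsor $V'$ over V is c-effective, then so is V.

For a projective bundle, (E3) holds because $h(V)$ is a summand of $h(V')$. For a torsor, use the triangle $h(V')\to h(V)\otimes\mathbb L\to h(V)$. It shows that if V is i-effective with $i<c$, then V is $(i+1)$-effective.

**Lemma 5.1.** *Suppose $(\mathbb P^{n_0},\mathcal O(d))$ satisfies (i) for c. Let $n\ge n_0$, and let $(f_s)_{s\in S}$ be any algebraic family of forms of degree d on $\mathbb P^n$, given up to scalars. Then $\mathcal U_S=\{(x,s):f_s(x)\ne0\}$ is c-effective.*

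*Proof.* Discard the locus where $f_s=0$, so that S maps to $\mathbf P$. First let $n=n_0$. View the transpose of (1) as an identity between endomorphisms of $h(\mathcal Y/\mathbf P)$.

Let G be a component of $\mathcal Z$, and let $\widetilde W$ be a resolution of $p_1(G)$. The transpose of G lifts to $\mathcal Y\times_{\mathbf P}\widetilde W$. It therefore factors through $h(\widetilde W/\mathbf P)\otimes\mathbb L^{c'}$, where $c'=\operatorname{codim}p_1(G)\ge c$. The ambient term factors through the restriction $h(\mathbb P^n\times\mathbf P/\mathbf P)\to h(\mathcal Y/\mathbf P)$.

Pull back to S and push forward with compact supports. We find that the restriction
$$\rho:h(\mathbb P^n\times S)\to h(\mathcal Y_S)$$
has a right inverse in the quotient $DM(\mathbb C)/\mathcal N_c$.

It also has a left inverse there. Write $h(\mathbb P^n\times S)=\bigoplus_{j=0}^n h(S)\otimes\mathbb L^j$. The last summand lies in $\mathcal N_c$. The composite of ρ with the Gysin morphism is multiplication by the divisor class of $\mathcal Y$. From the summands $0,\dots,n-1$ to the twisted summands $1,\dots,n$, this is a triangular matrix with diagonal entries d, hence invertible.

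So ρ is invertible in the quotient, and its fibre $h(\mathcal U_S)$ lies in $\mathcal N_c$.

For $n>n_0$, consider the triples $(x,s,H)$ with $(x,s)\in\mathcal U_S$ and H a hyperplane through x. They form a projective bundle over $\mathcal U_S$. Over each stratum of a suitable stratification of $S\times(\mathbb P^n)^\vee$, they form a family of the same kind in $\mathbb P^{n-1}$. Conclude by induction on n, (E1) and (E3). ∎

The next step is modelled on the fact that Katz's point-count congruence can be deduced from Ax's theorem for one equation; see Hou [H].

**Proposition 5.2.** *Fix $d\ge3$. Let $\nu(1),\nu(2),\dots$ be integers with $\nu(1)\ge d$ and $\nu(a+1)\ge\nu(a)+d-1$. Suppose that $(\mathbb P^{\nu(a)},\mathcal O(d))$ satisfies (i) with $c=a$, for every a. Then the conclusions of Theorem B hold whenever*
$$n+\sum_j(d-d_j)\ge\nu(c+r-1).\tag{4}$$

*Proof.* We first show that (4) implies that $U=\mathbb P^n\setminus\{f_1=\dots=f_r=0\}$ is c-effective. Here the $f_j$ are any forms of degrees $1\le d_j\le d$. We argue by induction on r, and then on $\sum(d-d_j)$.

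Suppose all $d_j=d$. By Lemma 5.1, the scheme
$$\{(x,u)\in\mathbb P^n\times\mathbb P^{r-1}:\textstyle\sum u_jf_j(x)\ne0\}$$
is $(c+r-1)$-effective. It is an affine bundle of rank $r-1$ over U, so (E2) applies.

Suppose $d_1<d$. Introduce a new variable y and put
$$U'=\mathbb P^{n+1}\setminus\{yf_1=f_2=\dots=f_r=0\}.$$
By the second induction, $U'$ is c-effective. Its closed part $\{y=0\}$ is $\mathbb P^n\setminus\{f_2=\dots=f_r=0\}$. This is empty if $r=1$. Otherwise it is c-effective by the first induction, since
$$n+\sum_{j\ge2}(d-d_j)\ge\nu(c+r-1)-(d-1)\ge\nu(c+r-2).$$
The open part $\{y\ne0\}$ is a $\mathbb G_m$-torsor over U. So U is c-effective by (E1) and (E3).

Now take degrees as in Theorem B. Then (4) implies $n\ge r+c$. Let Z be a smooth complete intersection of these degrees. We have shown that $h(\mathbb P^n)\to h(Z)$ is a morphism of Chow motives whose cone lies in $\mathcal N_c$.

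For $i<c$, the cohomological functor $M\mapsto H^*\operatorname{Hom}(t(M),\mathbb L^i)$ vanishes on $\mathcal N_c$. Indeed, for smooth projective V,
$$\operatorname{Hom}(h(V)\otimes\mathbb L^c,\mathbb L^i)=A_{i-c}(V)=0.$$
Hence $A_i(Z)\cong A_i(\mathbb P^n)$. So $A_i(Z)$ is generated by a linear section, and Lemma 4.1 applies. ∎

**Proof of Theorem B under (B2).** Take $\nu(a)=\lceil\nu_d(a)\rceil$. Since $\binom{d+a}{a}=\prod_{j=1}^d(1+a/j)$, the function $\nu_d$ is a polynomial that is convex for $a\ge0$. We have $\nu_d(1)=d$ and
$$\nu_d(2)-\nu_d(1)=1+\frac{d(d-1)}4\ge d-1.$$
So the numerical hypotheses of Proposition 5.2 hold. Condition (i) for $(\mathbb P^{\nu(a)},\mathcal O(d))$ was verified in Section 4, with $r=1$. ∎

**Proof of Theorem C.** Suppose the cycles P exist. For $Y\subset\mathbb P^{cd}$, Griffiths' residue theorem identifies $H^{m-c,c}_{\rm van}$ with the degree $d-1$ part of the Jacobian ring. This is nonzero, because the socle has degree $(cd+1)(d-2)\ge d-1$. Proposition 3.2(2) gives (i). Proposition 5.2, with $\nu(a)=ad$, then gives (P).

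Conversely, (P) gives (ii), hence (i), for $(\mathbb P^{cd},\mathcal O(d))$. Let Γ be as in (i), supported on $W\times Y$ with W of pure codimension c. Lift Γ to a cycle P on $T\times Y$, where T is a resolution of W. Since $\pi\Gamma_*\ne0$, we have $\pi P_*\ne0$. By duality, $P^*\ne0$ on $H_{\rm van}$. ∎

## 6. Proof of Theorem D

For $n>3k>6$, a smooth hyperplane section of $G(k,n)$ has $h^{n-1,m-n+1}=1$, where $m=k(n-k)-1$ [BFM, Theorem 3]. Since $2(n-1)<m$, it follows that $H_{\rm van}\neq0$.

By Proposition 3.2 and Theorem A, it suffices to show that **$A_i(Y)$ is finite-dimensional for general Y and $i\le n-k+1$.** We use the incidence varieties of [BFM] and [La], and a standard lemma.

**Lemma 6.1.** *Let $q:I\to D$ be projective and surjective. Suppose that the fibre over every scheme point has $A_0=\mathbb Q$. Then $A_0(I)\cong A_0(D)$, and the kernel of $A_1(I)\to A_1(D)$ is generated by contracted curves.*

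*Proof.* Every subvariety of D is dominated by a subvariety of I of the same dimension. So rational equivalences lift with ℚ-coefficients, and a class in either kernel has a representative z with $q_*z=0$ as a cycle.

If z is a zero-cycle, it has degree zero on each fibre, so its class vanishes. If z is a one-cycle, it has degree zero over the generic point of each curve in D. By localization, it is then equivalent to a combination of contracted curves. ∎

### The case k = 3

Let Y be defined by a general $\sigma\in\bigwedge^3V^*$, where $\dim V=n$. Put
$$R=\{U\in G(2,V):\sigma(U,U,V)=0\}.$$
This is the zero scheme of a section of a bundle of rank $n-2$, whose projectivization is the flag variety $Fl(2,3;V)$. The associated divisor is a $\mathbb P^2$-bundle over Y. By Lemma 2.1(2), it suffices to show that $A_0(R)$ and $A_1(R)$ are finite-dimensional.

Let $I=\{([v],U):v\in U,\ U\in R\}$, a $\mathbb P^1$-bundle over R. Let $q:I\to\mathbb P^{n-1}$ be the other projection. Its fibre over $[v]$ is the projective space of lines in $\ker\sigma_v$, where $\sigma_v=\sigma(v,\cdot,\cdot)$ is a skew form on $V/\mathbb Cv$. Put
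$$D=q(I),\qquad D'=\{[v]:\dim\ker\sigma_v\ge2\}.$$

A curve contracted by q is equivalent to a multiple of a line in a fibre. These lines are parameterized by a projective scheme $J\to D'$ whose fibres are Grassmannians. Their classes therefore lie in the image of $A_0(J)\cong A_0(D')$. By Lemma 6.1, it suffices to show that $A_0(D)$, $A_1(D)$ and $A_0(D')$ are finite-dimensional.

*Suppose n is odd.* Then $D=D'$ is the zero set of a Pfaffian. We may assume it is a hypersurface, since otherwise $D=\mathbb P^{n-1}$.

For $[v]\in D$, choose a three-dimensional subspace $U_3\ni v$ with $\sigma(v,U_3,V)=0$. For every $w\in U_3\setminus\mathbb Cv$, we have $\langle v,w\rangle\in R$, so $[w]\in D$. Thus D is covered by planes. By the theorem of [HI] quoted in Section 4, $A_0(D)$ and $A_1(D)$ are one-dimensional.

*Suppose n is even.* Then $D=\mathbb P^{n-1}$, and $D'$ is the locus of corank $\ge3$. Let $Q=V/\mathcal O(-1)$. The sections coming from $\bigwedge^3V^*$ generate $(\bigwedge^2Q^*)(1)$. So the universal degeneracy locus is, locally, smooth over the generic Pfaffian variety of codimension three.

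That variety has rational singularities [W, §6.4]. Hence, for general σ, the scheme $D'$ has codimension three and rational singularities. Its Buchsbaum–Eisenbud resolution [BE] is
$$0\to\mathcal O(3-n)\to Q(1-\tfrac n2)\to Q^*(2-\tfrac n2)\to\mathcal O\to\mathcal O_{D'}\to0.$$
So $D'$ is Gorenstein, with $\omega_{D'}=\mathcal O(-3)$. Each connected component is therefore a Fano variety with canonical singularities. Such varieties are rationally connected [Z], so $A_0(D')$ is finite-dimensional.

This proves (i), with $c=n-1$, for $G(3,n)$ and every $n\ge10$.

### The case k > 3

Put $n'=n-k+3\ge10$. The flag variety $\mathcal F=Fl(k-3,k;V)$ is a Zariski locally trivial $G(3,n')$-bundle over $G(k-3,V)$. Let $\widetilde Y\subset\mathcal F$ be the preimage of Y, defined by a section s. On each fibre, s is a Plücker section, possibly singular or zero.

Let $C\subset\widetilde Y$ be a subvariety of dimension $i\le n'-2=n-k+1$. Let B be its image in $G(k-3,V)$, with generic point η. By Corollary 2.4 and the case $k=3$, we have $[C_\eta]=s^!u$ for some class u on $\mathcal F_\eta$.

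Extend u to a class $\bar u$ on $\mathcal F|_B$. Then $[C]-s^!\bar u$ is supported over a proper closed subset of B. By induction on $\dim B$, the map $s^!:A_{i+1}(\mathcal F)\to A_i(\widetilde Y)$ is onto. So $A_i(\widetilde Y)$ is finite-dimensional, and so is its quotient $A_i(Y)$. ∎
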